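\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{times}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\bR}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\ep}{\epsilon}
\newcommand{\mean}[2]{\langle #1\rangle_{#2}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Non-uniqueness in the Stefan problem\\ with a crystalline Gibbs--Thomson law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

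\noindent{\bf Abstract.} We show that the planar two-phase Stefan problem with a crystalline Gibbs--Thomson law is ill-posed, and so is its quasi-steady version, the Mullins--Sekerka problem. For every polygonal Wulff shape with at least four sides we find $C^\infty$ data for which a crystal at rest evolves in two different ways. In one evolution it remains a convex polygon, in the other a step emerges from a corner. Both satisfy the Gibbs--Thomson law pointwise, with Lipschitz Cahn--Hoffman fields. For the square and the quasi-steady problem no heat source is needed, and a smooth wall temperature suffices. In our examples the initial undercooling is positive on the interface except at one vertex. If it is positive there too, the solution exists and is unique for a short time.

\bigskip\noindent{\bf keywords:} Stefan problem, Gibbs--Thomson law, crystalline curvature, facet formation, non-uniqueness

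\section{Introduction}

A crystal surrounded by its melt is commonly modelled by the Stefan problem with the Gibbs--Thomson law, which ties the temperature of the interface to its curvature. For the Euclidean curvature the theory is well developed. Luckhaus \cite{L} constructed global weak solutions. Regular solutions exist for a short time and are unique, see Escher, Pr\"uss and Simonett \cite{EPS} and, for the quasi-steady problem, Chen, Hong and Yi \cite{CHY}. Weak solutions for anisotropic surface energies were obtained in \cite{AW}, \cite{GS}, \cite{Kr}.

Faceted crystals call for a crystalline surface energy, whose curvature is singular and nonlocal. Free boundary problems of this kind motivated Mucha and Rybka \cite{MR}, who isolated a one-dimensional model of the curvature flow for a square Wulff shape. They proved uniqueness by monotonicity and described how facets form and interact. The crystalline flow with a {\it prescribed} Lipschitz driving force is by now well understood, see \cite{CN}, \cite{CMNP}, \cite{GP} and the survey \cite{GPs}. That theory rests on comparison, which is lost when the temperature is an unknown.

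We consider the coupled system
\begin{equation}\label{sys}
\begin{array}{ll}
c\,u_t-\Delta u=-\partial_t\chi_{E(t)}+f & \hbox{in }\Omega\times(0,T),\\[2pt]
u=\kappa_\phi & \hbox{on }\partial E(t),\\[2pt]
u=g & \hbox{on }\partial\Omega\times(0,T),\\[2pt]
E(0)=E_0,\quad u(\cdot,0)=u_0. &
\end{array}
\end{equation}
Here $\Omega\subset\bR^2$ is a smooth bounded container, $E(t)$ is the crystal and $u$ is the undercooling, that is, the melting temperature minus the actual one. The curvature $\kappa_\phi$ corresponds to a surface energy density $\phi$ with a polygonal Wulff shape, and it is nonnegative for convex crystals. We take $c=1$ for the Stefan problem and $c=0$ for the Mullins--Sekerka problem. There is no kinetic term in the second equation.

Earlier work on crystalline Stefan problems mostly prescribes the shape of the interface. Gurtin and Matias \cite{GM} took it to be a polygon and imposed the Gibbs--Thomson law on average over each side. Rybka solved systems of this type with a fixed number of sides, \cite{R1}, \cite{R2}, and studied the evolution after a side of zero length is inserted, \cite{R3}. In the averaged model such an insertion is a choice left to the modeller. The pointwise law is more restrictive, because it requires a Cahn--Hoffman field, \cite{BNP}. For the curvature flow this requirement decides whether a facet breaks. It was used by Giga and Rybka \cite{GR} to test the stability of facets growing from vapor, and it underlies computations with nearly crystalline energies, \cite{BGN}. The basic question is whether the pointwise law determines the evolution in (\ref{sys}). To our knowledge it has been open.

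We prove that it does not, even for smooth data and polygonal solutions. The two evolutions look as follows.

\begin{center}
\begin{picture}(330,88)(0,-20)
\put(0,0){\line(1,0){60}}\put(0,0){\line(0,1){60}}
\put(60,60){\line(-1,0){60}}\put(60,60){\line(0,-1){60}}
\put(0,0){\circle*{3}}\put(-14,-3){$z_0$}
\put(17,-18){$t\le0$}
\put(130,-4){\line(1,0){60}}\put(130,-4){\line(0,1){64}}
\put(190,60){\line(-1,0){60}}\put(190,60){\line(0,-1){64}}
\put(127,-18){first, $t>0$}
\put(278,-4){\line(1,0){42}}\put(278,-4){\line(0,1){6}}
\put(260,2){\line(1,0){18}}\put(260,2){\line(0,1){58}}
\put(320,60){\line(-1,0){60}}\put(320,60){\line(0,-1){64}}
\put(255,-18){second, $t>0$}
\end{picture}
\end{center}

The mechanism has two ingredients. First, the two sides of a step have zero curvature, so the step costs no surface energy. Second, a corner advancing with speed $\rho$ generates an undercooling which varies like $\rho s\log s$ at distance $s$ along a facet. This is a form of Berg's effect, \cite{B}. An opposing external gradient of size $\rho\log(1/a)$ singles out a length $a$. We show that at this scale the travelling corner is {\it bistable}: one and the same external field is compatible with a sharp corner and with a stepped one. We then take $\rho=e^{-1/t}$ and $a=\rho^2$. The step grows out of nothing, while the external field stays smooth.

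The strategy of using a force to sustain a scale-invariant structure which carries a second solution is borrowed from fluid mechanics, see Vishik \cite{V} and Albritton, Bru\'e and Colombo \cite{ABC}. There the force is singular at the initial time. Here it is $C^\infty$. As in those papers, the data are specially designed, and we make no claim about generic data. For $c=1$ our examples use a heat source.

Section \ref{smain} contains the statements. In Section \ref{sex} we treat convex polygons and prove the uniqueness theorem. The bistable corner is found in Section \ref{scorner}, and Section \ref{san} turns it into two exact solutions. The Appendix supplies the harmonic polynomials we need.

\section{The main results}\label{smain}

Let $W$ be a convex polygon with the origin in its interior. Its sides, in counterclockwise order, are $S_1,\ldots,S_N$, with outer normals $\nu_1,\ldots,\nu_N$. We set $\phi(\nu)=\max_{z\in W}z\cdot\nu$. The subdifferential $\partial\phi(\nu)$ is $S_j$ if $\nu=\nu_j$, and it is a vertex of $W$ for all other unit vectors $\nu$. On the boundary of a crystal, $s$ is the counterclockwise arclength, ${\bf t}$ the unit tangent and $\nu$ the outer normal. We identify $\bR^2$ with $\mathbb C$.

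\begin{definition}\label{dsol}
A {\it solution} of (\ref{sys}) consists of simply connected Lipschitz domains $E(t)\Subset\Omega$, $t\in[0,T]$, and a function $u\in C(\overline\Omega\times[0,T])$ with the following properties. The map $t\mapsto\partial E(t)$ is Lipschitz in the Hausdorff distance. The first equation of (\ref{sys}) holds in the sense of distributions, and the boundary and initial conditions hold pointwise. For every $t$ there is a Lipschitz field $\xi$ on $\partial E(t)$ such that
\begin{equation}\label{GT}
\xi\in\partial\phi(\nu),\qquad \xi_s=u\,{\bf t}\qquad\hbox{a.e. on }\partial E(t).
\end{equation}
\end{definition}

The field $\xi$ is a Cahn--Hoffman field, and (\ref{GT}) is the pointwise Gibbs--Thomson law. Nucleation and jumps of the interface are excluded by the definition.

Throughout, $E_0\Subset\Omega$ is a convex polygon with sides $F_1,\ldots,F_N$ and normals $\nu_1,\ldots,\nu_N$, for instance a scaled Wulff shape. The data $f,g,u_0$ are of class $C^\infty$. We assume that $u_0=g(\cdot,0)$ on $\partial\Omega$, that $-\Delta u_0=f(\cdot,0)$ if $c=0$, and that
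\begin{equation}\label{comp}
\int_{F_j}u_0\,ds=|S_j|,\qquad j=1,\ldots,N.
\end{equation}

Here is the main result.

\begin{theorem}\label{tmain}
Let $c\in\{0,1\}$ and let $z_0$ be a vertex of $E_0$ with interior angle at least $\pi/2$. Suppose that $u_0\in C^\infty(\bR^2)$ satisfies (\ref{comp}) and, for some $m\geq2$ and $C>0$,
\begin{equation}\label{deg}
u_0(z_0)=0,\qquad\nabla u_0(z_0)=0,\qquad |z-z_0|^m\le Cu_0(z)\quad\hbox{for }z\in\partial E_0 .
\end{equation}
Then there are $T>0$ and $U\in C^\infty(\bR^2\times(-\infty,T])$, equal to $u_0$ for $t\le0$, such that problem (\ref{sys}) with
$$
f=c\,U_t-\Delta U,\qquad g=U|_{\partial\Omega}
$$
has two solutions. For every $t\in(0,T]$ the first crystal is a convex polygon with $N$ sides, and the second is a non-convex polygon with $N+2$ sides. If $u_0$ is harmonic in $\bR^2$, then so is $U(\cdot,t)$ for all $t$.
\end{theorem}

If $N\ge4$, then a suitable vertex exists. For $u_0$ we may take a function which equals $|z-z_0|^2$ near $z_0$, is positive on the rest of $\partial E_0$ and has the integrals (\ref{comp}). Thus uniqueness fails for every Wulff polygon other than a triangle. For the anisotropy of \cite{MR} the source can be removed.

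\begin{corollary}\label{csq}
Let $W$ and $E_0$ be homothetic squares, and let $c=0$, $f=0$. There is a wall temperature $g\in C^\infty(\partial\Omega\times(-\infty,T])$, independent of time for $t\le0$, for which $E_0$ is stationary for $t\le 0$ and (\ref{sys}) has two different solutions.
\end{corollary}

The vanishing of $u_0$ at a single point is responsible for this behavior.

\begin{theorem}\label{tuni}
Let $c\in\{0,1\}$ and $u_0>0$ on $\partial E_0$. Then (\ref{sys}) has a solution for a short time. Any two solutions coincide on some interval $[0,T']$, $T'>0$.
\end{theorem}

\noindent{\bf Remark.} Each solution in Theorem \ref{tmain} is a polygon whose sides move in parallel. By Lemma \ref{lcrit} below, the integral of $u$ over a side is the derivative of the surface energy with respect to the displacement of that side. Hence both solutions satisfy
$$
\frac d{dt}\int_{\partial E(t)}\phi(\nu)\,ds=\int_{\partial E(t)}uV\,ds,
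$$
where $V$ is the outer normal velocity. So the energy balance does not distinguish between them.

\section{Existence of polygonal solutions}\label{sex}

We write $\mean{u}{F}$ for the mean of $u$ over a segment $F$.

\subsection{The Gibbs--Thomson law and the potentials}

\begin{lemma}\label{lcrit}
Let $E$ be a polygon whose consecutive sides have the normals of adjacent sides of $W$, and let each side have at least one convex endpoint. Let $u$ be continuous. Suppose that for each side $F$, with normal $\nu_j$, the following holds.

(a) $\int_Fu\,ds$ equals $|S_j|$ if both endpoints of $F$ are convex, and equals $0$ otherwise.

(b) $0\le\int_\gamma u\,ds\le|S_j|$ for each segment $\gamma\subset F$ which contains a convex endpoint of $F$.

\noindent Then there is a Lipschitz field satisfying (\ref{GT}).
\end{lemma}

\noindent{\it Proof.} At each vertex of $E$ let $\xi$ be the common vertex of the two corresponding sides of $W$. By (a), the values at the ends of $F$ differ by ${\bf t}\int_Fu\,ds$. So we may extend $\xi$ along $F$ by $\xi_s=u{\bf t}$. Starting from a convex endpoint, $\xi$ moves from an endpoint of $S_j$ towards the other one by the distance $\int_\gamma u\,ds$. By (b) it stays in $S_j$. \qed

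\medskip
If both endpoints are convex, the upper bound in (b) follows from (a) and the lower bound at the opposite end.

Let $G(z,\tau)=(4\pi\tau)^{-1}e^{-|z|^2/4\tau}$. Let $\cG(z,z',\tau)$ and $\cG_0(z,z')$ be the Dirichlet heat kernel and the Green function of $\Omega$. On compact subsets of $\Omega\times\Omega$ they differ from $G(z-z',\tau)$ and $-\frac1{2\pi}\log|z-z'|$ by smooth functions, up to $\tau=0$. The {\it potential} of a moving polygon $E(t)$ with bounded normal velocity $V$ is
\begin{equation}\label{pot}
w(z,t)=-\int_0^t\!\int_{\partial E(t-\tau)}\cG(z,z',\tau)V\,ds'd\tau\quad(c=1),\qquad
w(z,t)=-\int_{\partial E(t)}\cG_0(z,z')V\,ds'\quad(c=0).
\end{equation}
It solves $cw_t-\Delta w=-\partial_t\chi_{E(t)}$ and vanishes on $\partial\Omega$. The integral of $G(\cdot,\tau)$ over a line is at most $(4\pi\tau)^{-1/2}$. Hence $|w(\cdot,t)|\le C\sup_{[0,t]}|V|$, and $w$ is continuous when the velocities of the sides are. The temperature in (\ref{sys}) is $u=U+w$, where $U$ solves the linear problem with the same data and no interface.

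We shall differentiate (\ref{pot}) with the help of the following consequence of the chain rule. Let $z$ depend smoothly on some parameters, and let $\partial^\alpha$ be a product of derivatives with respect to them and of factors $\tau\partial_\tau$. For $\tau\le1$,
\begin{equation}\label{D}
\begin{array}{lcl}
|\partial^\alpha z|\le K_\alpha(|z|+\tau)\ \hbox{ for all }\alpha\neq0&\Longrightarrow&|\partial^\alpha G(z,\tau)|\le K'_\alpha\, G(z,2\tau),\\[3pt]
|\partial^\alpha z|\le K_\alpha|z|\ \hbox{ for all }\alpha\neq0&\Longrightarrow&\big|\partial^\alpha\log|z|\big|\le K'_\alpha\quad(\alpha\ne0),
\end{array}
\end{equation}
where each $K'_\alpha$ is a polynomial in finitely many of the $K_\alpha$.

\subsection{Convex polygons}

For $R\in\bR^N$ let $E(R)=\{z:\ z\cdot\nu_j<R_j \hbox{ for all }j\}$, with sides $F_j(R)$, and let $E_0=E(R^0)$. We consider only $R$ close to $R^0$. We parameterize $\partial E(R)$ by a map $X(\sigma;R)$ which is affine on $N$ fixed intervals, one for each side. This map is linear in $R$.

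Let $U$ be smooth in $\Omega\times[0,T]$. For a Lipschitz path $R(t)$ with $R(0)=R^0$, let $w[R]$ be the potential of $E(R(t))$, and put
$$
u[R]=U+w[R],\qquad \cR_j[R](t)=\mean{u[R](\cdot,t)}{F_j(R(t))}-\frac{|S_j|}{|F_j(R(t))|}.
$$
The equation $\cR[R]=0$ is the averaged model of \cite{GM}. Results on its solvability in related settings are in \cite{R1}, \cite{R2}. We need a quantitative version.

\begin{proposition}\label{pconv}
(a) Two Lipschitz solutions of $\cR[R]=0$ coincide for small $t$.

(b) Let $\bar R$ and $r=\cR[\bar R]$ be of class $C^1$, with $r(0)=0$. Then for small $t$ there is a $C^1$ solution $R$ of $\cR[R]=0$, and for all $\sigma$
\begin{equation}\label{stab}
|\dot R-\dot{\bar R}|(t)+\big|u[R](X(\sigma;R(t)),t)-u[\bar R](X(\sigma;\bar R(t)),t)\big|\le C\max_{[0,t]}|\dot r| .
\end{equation}
\end{proposition}

\noindent{\it Proof.} Set $z_R=X(\sigma;R)-X(\sigma';R)$. Arcs and chords of $\partial E(R)$ are comparable, so $|\partial_Rz_R|\le C|z_R|$.

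Let $c=0$. By (\ref{D}), the functions $\int_{F_k(R)}\cG_0(X(\sigma;R),z')\,ds'$ are smooth in $R$, uniformly in $\sigma$. The matrix $M_{jk}(R)=\int_{F_j(R)}\int_{F_k(R)}\cG_0$ is therefore smooth. It is positive definite, being the energy matrix of $N$ independent measures. We have
$$
|F_j(R)|\,\cR_j[R]=\int_{F_j(R)}U\,ds-|S_j|-\sum_kM_{jk}(R)\dot R_k .
$$
Thus $\cR[R]=0$ is a smooth system of ODEs, and all claims follow from Gronwall's lemma.

Let $c=1$. We proceed in two steps.

{\it Step 1. The kernel.} For $R$ near $R^0$, bounded $v\in\bR^N$ and small $\tau$ define
$$
N_k(\sigma;R,v,\tau)=\int_{F_k(R-\tau v)}\cG(X(\sigma;R),z',\tau)\,ds',
$$
and let $K_{jk}(R,v,\tau)$ be the mean of $N_k$ over the $j$-th interval. The argument of $G$ here is $z=z_R+\tau X(\sigma';v)$. It satisfies the hypothesis of (\ref{D}) for derivatives in $R$, $v$ and $\tau\partial_\tau$. So all such derivatives of the integrand are bounded by $CG(z_R,4\tau)$. In particular, $N_k$ and its derivatives in $R,v$ are $O(\tau^{-1/2})$. We claim that
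\begin{equation}\label{ker}
K_{jk}=\delta_{jk}(4\pi\tau)^{-1/2}+\tilde K_{jk},
\end{equation}
where $\tilde K$ is bounded together with its derivatives in $R$, $v$ and $\tau\partial_\tau$.

For non-adjacent sides this is clear. For adjacent sides, $|z_R|$ is comparable to the sum of the distances of $\sigma$ and $\sigma'$ from the common endpoint. Hence $\iint G(z_R,4\tau)\,d\sigma d\sigma'\le C$. For $j=k$ we extend the inner integral to the whole line, which gives $(4\pi\tau)^{-1/2}e^{-\tau v_j^2/4}$. The two added half-lines are estimated as adjacent sides. This proves (\ref{ker}).

{\it Step 2. The Abel equation.} Put $Jy(t)=\int_0^t(4\pi(t-t'))^{-1/2}y(t')\,dt'$. Then $\cR[R]=\cF[R]-J\dot R$, where
$$
\cF_j[R](t)=\mean{U(\cdot,t)}{F_j(R(t))}-\frac{|S_j|}{|F_j(R(t))|}
-\sum_k\int_0^t\tilde K_{jk}\Big(R(t),\frac{R(t)-R(t')}{t-t'},t-t'\Big)\dot R_k(t')\,dt'.
$$
As a function of $(t,t')$, the kernel in the last term is bounded, and its $t$-derivative is $O(1/(t-t'))$. For the difference of the kernels of two paths $R,R'$ with bounded velocities, the same bounds hold with the factor $\|\dot R-\dot R'\|_\infty$. Such a kernel maps bounded functions to functions on $[0,t]$ with modulus of continuity $Ch(1+\log(t/h))$. The first two terms are smooth functions of $(R(t),t)$. Therefore
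\begin{equation}\label{lip}
\big[\cF[R]-\cF[R']\big]_{C^{3/4}[0,t]}\le Ct^{1/4}\|\dot R-\dot R'\|_{L^\infty(0,t)} .
\end{equation}
If $h\in C^{3/4}$ and $h(0)=0$, then the only bounded solution of $Jy=h$ is the continuous function
$$
y(t)=\frac2{\sqrt\pi}\Big(\frac{h(t)}{\sqrt t}+\frac12\int_0^t\frac{h(t)-h(t')}{(t-t')^{3/2}}\,dt'\Big),
\qquad |y(t)|\le Ct^{1/4}[h]_{C^{3/4}[0,t]} .
$$
Together with (\ref{lip}) this gives (a). For (b) we write $R=\bar R+\eta$ and solve
$$
\dot\eta=J^{-1}\big(\cF[\bar R+\eta]-\cF[\bar R]+r\big).
$$
On a short interval the right-hand side is a contraction of the unit ball of continuous functions, and $\|\dot\eta\|_{L^\infty(0,t)}\le C\max_{[0,t]}|\dot r|$. The second term in (\ref{stab}) is at most $C\|\dot\eta\|_{L^\infty(0,t)}$, by the bounds on $N_k$. \qed

\subsection{Proof of Theorem \ref{tuni}}

The solution $U$ of the linear problem is continuous in $\overline\Omega\times[0,T]$ and smooth in $\Omega\times[0,T]$, with $U(\cdot,0)=u_0$. We apply Proposition \ref{pconv}(b) to $\bar R\equiv R^0$, for which $r(0)=0$ by (\ref{comp}). If $c=0$, then $\dot R(0)=0$. So in both cases $u=u[R]$ is continuous and $u(\cdot,0)=u_0$. It is positive on $\partial E(R(t))$ for small $t$, and Lemma \ref{lcrit} yields (\ref{GT}).

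Now take any solution. By continuity, $u>0$ on $\partial E(t)$ for small $t$. The closed set where $\xi$ is a vertex of $W$ has measure zero, because $|\xi_s|=u>0$. Each component of its complement is a segment with some normal $\nu_j$, along which $\xi$ traverses $S_j$ counterclockwise. Such a segment has length at least $|S_j|/\max u$, so there are finitely many of them. Thus $\partial E(t)$ is a simple polygon which turns left at each vertex, from $\nu_j$ to $\nu_{j+1}$. This means that $E(t)=E(R(t))$, where $R$ is Lipschitz. Then $u=u[R]$, and integration of (\ref{GT}) over the sides gives $\cR[R]=0$. Proposition \ref{pconv}(a) completes the proof. \qed

\section{A travelling corner}\label{scorner}

Fix an exterior angle $\theta\in(0,\pi/2]$ and set $b=\sin\theta$, $\omega=-e^{-i\theta}$. We use oblique coordinates: $(x,y)$ stands for the point $x+y\omega$. Let
$$
Q=\{x>0,\ y>0\},\qquad P=\{0<x<1,\ 0<y<\ep\}.
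$$
The wedge $Q$ is the sharp corner and $Q\setminus\overline P$ is the stepped one. The sides of the step are
$$
I_1=[0,1]\times\{\ep\},\qquad I_2=\{1\}\times[0,\ep].
$$
Their convex endpoints are $(0,\ep)$ and $(1,0)$.

We let both corners travel with velocity $-i$, which is the outer normal of the side $y=0$. Then $\partial_t\chi=\partial_\perp\chi$, where $\partial_\perp=\partial/\partial(\im z)$.

With the principal branch of the logarithm, the function $\vartheta(z)=\re[z\log(-z)]$ is continuous, and $\Delta\vartheta$ is $2\pi$ times the length measure on the positive real axis. Hence
$$
\Theta(z)=\vartheta(z)+\cos\theta\;\vartheta(\bar\omega z)
$$
satisfies $\Delta\Theta=2\pi\partial_\perp\chi_Q$. Direct computation gives
\begin{equation}\label{scal}
\Theta(az)=a\Theta(z)+a\log a\;\ell(z)\quad(a>0),\qquad \ell\hbox{ linear},
\end{equation}
and
\begin{equation}\label{Th}
\Theta(x,0)=b^2x\log x+\theta b\cos\theta\;x\quad(x\ge0),\qquad \partial_y\Theta(z)=-b\arg(-z).
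\end{equation}
The logarithms cancel in $\partial_y\Theta$. This is the reason for our choice of the direction of motion.

The step adds the function
$$
\Xi(z)=\Theta(z-1)+\Theta(z-\ep\omega)-\Theta(z-1-\ep\omega)-\Theta(z)
=\int_0^\ep\big[\partial_y\Theta(z-1-r\omega)-\partial_y\Theta(z-r\omega)\big]dr .
$$
The integrand is $\pm b$ times the angle under which the segment $[r\omega,1+r\omega]$ is seen from $z$. Moreover, $\Delta\Xi=-2\pi\partial_\perp\chi_P$ by inclusion and exclusion. Using Liouville's theorem, we obtain
\begin{equation}\label{Xi}
|\Xi(z)|\le\frac{C\ep}{1+|z|},\qquad \Xi=-\partial_\perp\big(\log|\cdot|*\chi_P\big).
\end{equation}

The next proposition is the heart of the paper. It says that for a suitable affine external field both corners satisfy the local conditions of Lemma \ref{lcrit}, with room to spare.

\begin{proposition}\label{pbi}
There are $\ep\in(0,1)$, $\delta>0$ and an affine function $\cL$ such that $\Phi=\cL+\Theta$ and $\Phi^*=\Phi+\Xi$ have the following properties.

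(i) $\int_0^x\Phi(x',0)\,dx'\ge\delta x(1+x)$ for $x\ge0$.

(ii) $\Phi^*(x,0)\ge\delta(1+x)$ for $x\ge1$. Both $\Phi(0,y)$ and $\Phi^*(0,y)$ are at least $\delta(1+y)$ for $y\ge0$.

(iii) $\Phi^*$ has mean zero on $I_1$ and on $I_2$. For $x\in[0,1]$ and $y\in[0,\ep]$,
$$
\int_0^x\Phi^*(x',\ep)\,dx'\ge\delta\min\{x,1-x\},\qquad
\int_0^y\Phi^*(1,y')\,dy'\ge\delta\min\{y,\ep-y\}.
$$
\end{proposition}

\noindent{\it Proof.} {\it Step 1. An inequality for angles.} For $r>0$ and $X\ge0$ let
$$
\beta(x,r)=\arg(x+re^{i\theta})\in(0,\pi),\qquad B(X)=\int_0^1\beta(X,r)\,dr .
$$
Then $B(0)=\theta$ and $0<B(X)\le\min\{\theta,1/X\}$. We claim that
\begin{equation}\label{ang}
B(X)+\frac b2X>\frac\theta2\qquad\hbox{for all }X\ge0.
\end{equation}
Indeed,
$$
-B'(X)=b\int_0^1\frac{r\,dr}{X^2+2Xr\cos\theta+r^2}.
$$
This tends to infinity as $X\to0$. For $X\ge1$ it is at most $\frac b2\log2<\frac b2$, because $\cos\theta\ge0$. So the left-hand side of (\ref{ang}) has its minimum at some $X_0\in(0,1)$, where $B'(X_0)=-b/2$. Differentiating $B(X)=X\int_0^{1/X}\beta(1,r)\,dr$, we get $B-XB'=\beta(X,1)$. The minimum thus equals $\beta(X_0,1)>\beta(1,1)=\theta/2$, as claimed.

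By (\ref{ang}), we can fix $\mu\in(0,\theta)$, close to $\theta$, and $\delta_0>0$ such that
\begin{equation}\label{ang2}
B(X)+\frac b2X-\theta+\frac\mu2\ge\delta_0(1+X)\qquad\hbox{for all }X\ge0.
\end{equation}

{\it Step 2. The values on the boundary.} We take $\partial_y\cL=-b\mu$. By (\ref{Th}), the two remaining coefficients of $\cL$ allow us to prescribe $\alpha_0,\alpha_1$ in
$$
q(x):=\Phi(x,0)=q_*(x)+\alpha_0+\alpha_1x,\qquad q_*(x)=b^2\Big(\frac{1-x}2+x\log x\Big),\qquad x\geq0.
$$
The function $q$ is convex. We note that
$$
q_*(1)=0,\qquad q_*'(1)=\frac{b^2}2,\qquad q_*(\tfrac12)<0,\qquad
Z(x):=\int_0^xq_*=\frac{b^2}2x(1-x+x\log x).
$$
The function $Z$ is positive, except for a simple zero at $0$ and a double zero at $1$.

For $r>0$, formula (\ref{Th}) reads $\partial_y\Theta(x,r)=b\beta(-x,r)$ and $\partial_y\Theta(x,-r)=-b(\pi-\beta(x,r))$. Since $\Phi^*(z)=\cL(z)+\Theta(z-1)+\Theta(z-\ep\omega)-\Theta(z-1-\ep\omega)$, we find
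\begin{align}
\Phi^*(x,0)&=q(x)+b\ep\Big[B\Big(\frac{x-1}\ep\Big)-B\Big(\frac x\ep\Big)\Big], &&x\ge1,\label{v1}\\
\Phi^*(x,\ep)&=q(x)-b\mu\ep+b\ep B\Big(\frac{1-x}\ep\Big), &&0\le x\le1,\label{v2}\\
\partial_y\Phi^*(1,y)&=-b\mu+b\beta(1,\ep-y)=-b\mu+O(\ep), &&0<y<\ep,\label{v3}\\
\Phi(0,y)&=q(0)+b(\theta-\mu)y, &&y\ge0.\label{v4}
\end{align}
We choose $\alpha_0,\alpha_1$ so that the means of $\Phi^*$ over $I_1$ and $I_2$ vanish. By (\ref{v1})--(\ref{v3}), this amounts to prescribing
\begin{equation}\label{q}
\int_0^1q=b\mu\ep+O(\ep^2|\log\ep|),\qquad q(1)=b\ep\Big(\frac\mu2-\theta\Big)+O(\ep^2),
\end{equation}
with error terms independent of $\alpha_0,\alpha_1$. This system is uniquely solvable, and $\alpha_0,\alpha_1=O(\ep)$. From now on $\ep$ is small, and $\delta$ may depend on it.

{\it Step 3. Proof of (i).} We have $\int_0^xq=Z(x)+O(\ep)x(1+x)$. This gives (i) outside $[\frac12,2]$. On $[\frac12,2]$, by (\ref{q}),
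$$
\int_0^xq\ge C^{-1}(x-1)^2+\int_0^1q-C\ep|x-1|\ge b\mu\ep-C\ep^2|\log\ep|>0 .
$$

{\it Step 4. Proof of (ii).} Let $x=1+\ep X\ge1$. By convexity, $q(x)\ge q(1)+\ep Xq'(1)$. Then (\ref{v1}), (\ref{q}) and (\ref{ang2}) imply
$$
\Phi^*(x,0)\ge b\ep\Big[\frac\mu2-\theta+\frac b2X+B(X)-C\ep(1+X)\Big]\ge\frac{b\ep\delta_0}2(1+X).
$$
The bounds on $x=0$ follow from (\ref{v4}) and (\ref{Xi}), since $q(0)=b^2/2+O(\ep)$ and $\mu<\theta$.

{\it Step 5. Proof of (iii).} For $x\le\frac12$, formula (\ref{v2}) gives $\int_0^x\Phi^*(x',\ep)\,dx'\ge Z(x)-C\ep x\ge\delta x$. On $[\frac12,1]$ we have $\Phi^*(x,\ep)\le q(x)+b\ep(\theta-\mu)$. The right-hand side is convex. It is negative at $\frac12$, and at $1$ it equals $-b\mu\ep/2+O(\ep^2)<0$. Hence $\Phi^*(\cdot,\ep)\le-\delta$ on $[\frac12,1]$. As the mean is zero, the first inequality follows. By (\ref{v3}), the integral along $I_2$ is a uniformly concave function of $y$. It vanishes at both ends, which gives the second inequality. \qed

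\section{Analysis of the two evolutions}\label{san}

We now assume the hypotheses of Theorem \ref{tmain}. After a rigid motion and a relabelling, $z_0=0$ and $E_0$ coincides with $Q$ near the origin. The side $F_1$ lies on $y=0$ and $F_N$ lies on $x=0$. We fix $\ep,\delta,\cL$ as in Proposition \ref{pbi}.

Our plan is to prescribe the stepped crystal and to compute data for which it is an exact solution. For these data the sharp crystal is an approximate solution, and Proposition \ref{pconv} corrects it.

\subsection{The prescribed motions}

For $t>0$ set
$$
\rho=e^{-1/t},\qquad a=\rho^2,\qquad p=-i\int_0^t\rho\,dt',
$$
and extend these functions by zero to $t\le0$. Let $\bar E(t)=E(\bar R(t))$ arise from $E_0$ by translating the lines of $F_1$ and $F_N$ by $p(t)$. Near $p$ this polygon is $p+Q$. Let
$$
P(t)=p+aP,\qquad E^*(t)=\bar E(t)\setminus\overline{P(t)}.
$$
The polygon $E^*(t)$ has $N$ long sides $F_j^*(t)$ and two short sides $p+aI_1$, $p+aI_2$. We also use the auxiliary segment $I_3=\{0\}\times[1,2]$. Let $\bar w$ and $w^*$ be the potentials (\ref{pot}) of $\bar E$ and $E^*$.

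We write $h=\cO(\rho^\gamma)$ if $|h|\le Ct^{-M}\rho^\gamma$ for some $C,M$ and all small $t>0$, uniformly in any other variables. For example, $\log a=\cO(1)$, $\dot a=\cO(\rho^2)$ and $\bar w,w^*=\cO(\rho)$. The temperatures which matter near the step are of size $\rho a=\rho^3$.

We call $h(t)$ {\it tame} if there is a single $\gamma_0\in\bR$ such that $h^{(k)}=\cO(\rho^{\gamma_0})$ for all $k\ge0$. Then
\begin{equation}\label{int}
h\hbox{ tame},\quad h=\cO(\rho^\gamma)\qquad\Longrightarrow\qquad |h^{(k)}|\le C_{k,\gamma'}\,\rho^{\gamma'}\quad\hbox{for all }k\hbox{ and all }\gamma'<\gamma.
\end{equation}
To see this, apply the interpolation inequality
$$
\|h^{(k)}\|_\infty\le Ct^{-2k}\|h\|_\infty+C\|h\|_\infty^{1-k/n}\|h^{(n)}\|_\infty^{k/n}
$$
with large $n$ on $[t-t^2,t]$, where $\rho$ varies by a bounded factor.

\begin{lemma}\label{ltame}
The means of $w^*$ over $F_j^*(t)$ and over $p+aI_k$, $k=1,2,3$, are tame. So are the means of $\bar w$ over the sides of $\bar E(t)$.
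\end{lemma}

\noindent{\it Proof.} We parameterize $\partial E^*(t)$ by a map $X(\sigma,t)$ which is affine on finitely many fixed intervals. Their images are the sides, with $F_N^*$ subdivided so that $p+aI_3$ is one of the pieces. Each piece has a fixed direction, and its length $l$ satisfies $|l^{(k)}|\le C_kt^{-2k}l$. Arcs and chords are uniformly comparable, because the step has a fixed shape. Hence
$$
\big|\partial_t^k(X(\sigma,t)-X(\sigma',t))\big|\le C_kt^{-2k}|X(\sigma,t)-X(\sigma',t)| .
$$
All time derivatives of $X$ are bounded. So $z=X(\sigma,t)-X(\sigma',t-\tau)$ satisfies $|\partial_t^kz|\le C_kt^{-2k}(|z|+\tau)$. The density $V|X_\sigma|$ vanishes for $t\le0$, and each of its time derivatives is bounded by a multiple of $|X_\sigma|$. We differentiate (\ref{pot}) in $t$ at fixed $\sigma,\sigma',\tau$ and use (\ref{D}). This gives $\partial_t^k[w^*(X(\sigma,t),t)]=\cO(1)$ for all $k$. The proof for $\bar w$ is the same. \qed

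\subsection{The potentials near the corner}

\begin{lemma}\label{lpot}
(a) There are $r_0>0$ and affine functions $A_t$, with coefficients $\cO(\rho)$, such that
$$
\bar w(p+z,t)=\frac\rho{2\pi}\Theta(z)+A_t(z)+\cO(\rho)|z|^{3/2}\qquad\hbox{for }|z|\le r_0 .
$$
(b) Uniformly on compact subsets of $\Omega$,
$$
(w^*-\bar w)(z,t)=\frac{\rho a}{2\pi}\,\Xi\Big(\frac{z-p}a\Big)+\cO(\rho^4).
$$
\end{lemma}

\noindent{\it Proof.} (a) In a ball of fixed radius about $p$ we have $\partial_t\chi_{\bar E}=\rho\,\partial_\perp\chi_{p+Q}$. There the function $\bar w-\frac\rho{2\pi}\Theta(\cdot-p)$ is $\cO(\rho)$, and its Laplacian is $c\,\bar w_t$.

Let $c=1$. We differentiate (\ref{pot}) in $t$ at fixed $z,\sigma',\tau$. The derivative falls on the density or on the point $z'$, so $|\bar w_t|$ is bounded by $\cO(\rho)$ times
$$
\int_0^t\int_{\partial\bar E(t-\tau)}(1+G+|\nabla G|)(z-z',\tau)\,ds'd\tau .
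$$
The inner integral has local $L^\infty$ norm $O(\tau^{-1})$ and local $L^1$ norm $O(\tau^{-1/2})$. Its local $L^4$ norm is thus $O(\tau^{-7/8})$, which is integrable. Hence $\bar w_t=\cO(\rho)$ in $L^4_{loc}$.

For either value of $c$, the interior $W^{2,4}$ estimate and the embedding into $C^{1,1/2}$ now give (a).

(b) The difference $w^*-\bar w$ is generated by the source
$$
\partial_t\chi_{P(t)}=\rho\,\partial_\perp\chi_{P(t)}+n_t,
$$
where $n_t$ is a measure on $\partial P(t)$ with density $O(\dot a)$. The contribution of $n_t$ is $O(a\dot a\,|\log a|)=\cO(\rho^4)$. For $c=1$ this follows from $\int_{\partial P(t')}G(z-z',\tau)\,ds'\le C\min\{\tau^{-1/2},a/\tau\}$ for $t'\le t$. Next, the smooth parts of the kernels, applied to $\rho\,\partial_\perp\chi_{P(t)}$, contribute $O(\rho a^2)$. For $c=0$ what remains is, by (\ref{Xi}),
\begin{equation}\label{fro}
-\frac\rho{2\pi}\partial_\perp\big(\log|\cdot|*\chi_{P(t)}\big)=\frac{\rho a}{2\pi}\,\Xi\Big(\frac{\cdot-p}a\Big).
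\end{equation}
For $c=1$ what remains is $\int_0^t\partial_\perp G(\cdot,\tau)*k(t-\tau)\,d\tau$, where $k(t)=\rho(t)\chi_{P(t)}$. On the other hand, (\ref{fro}) equals $\int_0^\infty\partial_\perp G(\cdot,\tau)*k(t)\,d\tau$. We have $|\nabla G|\le C\tau^{-3/2}$, $\|k(t)\|_{L^1}\le\rho a^2$, and
$$
\|k(t)-k(t-\tau)\|_{L^1}\le C\tau\sup_{[0,t]}\big(\dot\rho a^2+\rho(\rho+\dot a)a\big)=\tau\,\cO(\rho^4).
$$
So the two integrals differ by $\cO(\rho^4)+O(\rho a^2t^{-1/2})=\cO(\rho^4)$. \qed

\subsection{The choice of the data}

By Lemma \ref{lharm} in the Appendix, there are harmonic polynomials $h_1,\ldots,h_N$ with
$$
h_j(0)=0,\qquad\nabla h_j(0)=0,\qquad\int_{F_k}h_j\,ds=\delta_{jk}.
$$
We look for $U$ in the form
\begin{equation}\label{U}
U(p+z,t)=u_0(z)+\Lambda_t(z)+\sum_{j=1}^N\lambda_j(t)h_j(z),\qquad\Lambda_t\hbox{ affine}.
\end{equation}
Put $\bar u=U+\bar w$ and $u^*=U+w^*$. On the $N+3$ unknown coefficients we impose $N+3$ linear conditions:
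\begin{align}
\mean{u^*(p+a\,\cdot\,,t)}{I_k}&=\frac{\rho a}{2\pi}\mean{\Phi^*}{I_k},&&k=1,2,3,\label{c1}\\
\int_{F_j^*(t)}u^*\,ds&=|S_j|,&&j=1,\ldots,N.\label{c2}
\end{align}

\begin{lemma}\label{ldata}
For small $t>0$ the system (\ref{c1})--(\ref{c2}) has a unique solution. The coefficients of $\Lambda_t$ and the $\lambda_j$ are $\cO(\rho)$. Extended by zero to $t\le0$, they are of class $C^\infty$. Moreover, as $t\to0$, uniformly for $|az|\le\rho^{1/(m+1)}$,
\begin{equation}\label{exp}
\begin{aligned}
\bar u(p+az,t)&=u_0(az)+\frac{\rho a}{2\pi}\big[\Phi(z)+o(1)(1+|z|)\big],\\
u^*(p+az,t)&=u_0(az)+\frac{\rho a}{2\pi}\big[\Phi^*(z)+o(1)(1+|z|)\big].
\end{aligned}
\end{equation}
\end{lemma}

\noindent{\it Proof.} The midpoints of $I_1,I_2,I_3$ are $(\frac12,\ep)$, $(1,\frac\ep2)$ and $(0,\frac32)$. They are not collinear, so an affine function is determined by its three means. Consequently, (\ref{c1}) is equivalent to
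$$
\Lambda_t=\Lambda_t^0+\sum_j\lambda_j\Lambda_t^j
$$
for certain affine functions $\Lambda_t^j$. The coefficients of $\Lambda_t^0$ are tame by Lemma \ref{ltame}. For $j\ge1$ the coefficients of $\Lambda^j_t$ are polynomials in $a$ without constant term, since the means of $h_j(a\,\cdot)$ are divisible by $a^2$.

To estimate $\Lambda_t$, define an affine function $D_t$ by
\begin{equation}\label{Dt}
\frac{\rho a}{2\pi}(\cL+D_t)(z)=(\Lambda_t+A_t)(az)+\frac{\rho a\log a}{2\pi}\,\ell(z).
\end{equation}
By (\ref{scal}) and Lemma \ref{lpot}, for $|az|\le r_0$,
\begin{equation}\label{exp2}
\bar u(p+az,t)=u_0(az)+\sum_j\lambda_jh_j(az)+\frac{\rho a}{2\pi}(\Phi+D_t)(z)+\cO(\rho)|az|^{3/2}.
\end{equation}
The same formula holds for $u^*$, with $\Phi^*$ in place of $\Phi$ and an additional error $\cO(\rho^4)$. For bounded $z$, both $u_0(az)$ and $h_j(az)$ are $O(a^2)=O(\rho^4)$. Thus (\ref{c1}) implies that the coefficients of $D_t$ are $\cO(\rho)(1+|\lambda|)$. Taking $\lambda=0$ in (\ref{Dt}), we see that the coefficients of $\Lambda^0_t$ are $\cO(\rho)$.

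By (\ref{comp}) and the choice of $h_j$, conditions (\ref{c2}) now take the form
$$
({\rm Id}+\mathbf B)\lambda=\mathbf d .
$$
The matrix $\mathbf B$ is a smooth function of $(p,a)$ which vanishes at $(0,0)$. The vector $\mathbf d$ is tame and $\cO(\rho)$. So $\lambda$ and $\Lambda_t$ are uniquely determined, tame and $\cO(\rho)$. By (\ref{int}), all their derivatives tend to zero as $t\to0$. Finally, (\ref{exp}) follows from (\ref{exp2}), because $D_t=\cO(\rho)$ and $|az|^{1/2}\le\rho^{1/(2m+2)}$. \qed

\medskip
Thus $U$ is smooth and equals $u_0$ for $t\le0$. By (\ref{U}), it is harmonic whenever $u_0$ is.

\subsection{Proof of Theorem \ref{tmain}}

Let $f=cU_t-\Delta U$ and $g=U|_{\partial\Omega}$. The pairs $(E^*,u^*)$ and $(E(R),u[R])$, for any $C^1$ path $R$ with $R(0)=R^0$ and $\dot R(0)=0$, satisfy every requirement of Definition \ref{dsol} except possibly (\ref{GT}). At $t=0$, (\ref{GT}) follows from (\ref{comp}), (\ref{deg}) and Lemma \ref{lcrit}. It remains to verify the hypotheses of that lemma for small $t>0$.

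{\it Step 1. Away from the corner.} Call a point $z$ {\it near} if $|z-p|\le\rho^{1/(m+1)}$, and {\it far} otherwise. At the far points of $\partial\bar E(t)$, which are also those of $\partial E^*(t)$, we have $u_0(z-p)\ge C^{-1}\rho^{m/(m+1)}$. On the two sides meeting at $p$, in a fixed neighborhood of $p$, this is (\ref{deg}). Elsewhere $u_0(z-p)$ is bounded below by continuity. Both $\bar u$ and $u^*$ differ from $u_0(z-p)$ by $\cO(\rho)$. Therefore
\begin{equation}\label{far}
\bar u,\ u^*\ge C^{-1}\rho^{m/(m+1)}\qquad\hbox{at far points of the boundary.}
\end{equation}

{\it Step 2. The stepped crystal.} Condition (a) of Lemma \ref{lcrit} holds by (\ref{c2}), (\ref{c1}) and Proposition \ref{pbi}(iii).

At the near points of the long sides we have $u_0(z-p)\ge0$. Hence $u^*>0$ there, by (\ref{exp}) and Proposition \ref{pbi}(ii). Together with (\ref{far}), this shows that $u^*>0$ on all long sides, and (b) holds for them.

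On $I_1$ and $I_2$ we have $u_0(az)=O(\rho^4)$, so
$$
u^*(p+az,t)=\frac{\rho a}{2\pi}\big[\Phi^*(z)+e(z,t)\big],\qquad \max|e(\cdot,t)|\to0 .
$$
The error $e$ has mean zero on each of the two segments. So its integral from an endpoint to a point $z$ is at most $\max|e|$ times the distance from $z$ to the {\it nearer} endpoint. By Proposition \ref{pbi}(iii), the lower bound in (b) holds as soon as $\max|e|\le\delta$. The upper bound is obvious for small $t$. Thus $(E^*,u^*)$ is a solution.

{\it Step 3. The residual of the sharp crystal.} Let $r=\cR[\bar R]$ and $\bar F_j=F_j(\bar R(t))$. By (\ref{c2}),
$$
|\bar F_j|\,r_j=\int_{\bar F_j\setminus F_j^*}\bar u\,ds-\int_{F_j^*}(w^*-\bar w)\,ds .
$$
The first integral is $O(\rho a^2)$ by (\ref{exp}). The second is $O(\rho a^2|\log a|)+\cO(\rho^4)$ by Lemma \ref{lpot}(b) and (\ref{Xi}). So $r=\cO(\rho^4)$. By Lemmas \ref{ltame} and \ref{ldata}, $r$ is tame, and (\ref{int}) gives $|\dot r|\le C\rho^{7/2}$.

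Proposition \ref{pconv}(b) provides a $C^1$ path $R$ with $\cR[R]=0$ and $\dot R(0)=0$. For $u=u[R]$ it gives
\begin{equation}\label{cl}
\big|u(X(\sigma;R(t)),t)-\bar u(X(\sigma;\bar R(t)),t)\big|\le C\rho^{7/2}=o(\rho a).
\end{equation}

{\it Step 4. The sharp crystal.} Condition (a) is the equation $\cR[R]=0$. To check (b), we transfer $u$ to $\partial\bar E(t)$ by means of the parameterizations. They are affine on each side, so the signs of the integrals in (b) do not change. By (\ref{cl}), the transferred function $\tilde u$ satisfies (\ref{far}) and the first formula in (\ref{exp}). By Proposition \ref{pbi}(ii), it is positive everywhere except possibly at the near points of $\bar F_1$. There Proposition \ref{pbi}(i) gives
$$
\int_0^x\tilde u(p+ax',t)\,dx'\ge\frac{\rho a}{2\pi}\big(\delta-o(1)\big)x(1+x)\ge0 .
$$
Hence all integrals over segments of $\bar F_1$ starting at $p$ are nonnegative. A segment starting at the other endpoint either consists of far points or contains all the far points of $\bar F_1$. In the first case the integral is nonnegative by (\ref{far}). In the second it equals $|S_1|+o(1)>0$. So (b) holds, and $(E(R),u)$ is a solution.

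For $t>0$ the polygon $E(R(t))$ is convex with $N$ sides, while $E^*(t)$ has $N+2$ sides and a concave vertex. \qed

\medskip\noindent{\bf Remark.} The branching can also occur after a strictly undercooled start. Take a smooth function $H$ with $H(z_0)=1$ and zero integrals over all $F_j$, and replace $U$ by $u_0+e^{1/t}H$ for $t<0$. For small $|t|$ this function is positive on $\partial E_0$, and the crystal rests until $t=0$. Thus the solution in Theorem \ref{tuni} need not remain unique for as long as it exists.

\section{Appendix}

\subsection{Harmonic polynomials}

\begin{lemma}\label{lharm}
Given harmonic jets of finite order at the vertices of $E_0$ and numbers $d_1,\ldots,d_N$, there is a harmonic polynomial $h$ with these jets and with $\int_{F_j}h\,ds=d_j$.
\end{lemma}

\noindent{\it Proof.} Let $F_j=[z_j,z_{j+1}]$ have unit tangent ${\bf t}_j$. We seek $h=\re\Pi'$, where $\Pi$ is a complex polynomial. Then
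$$
\int_{F_j}h\,ds=\re\big[\bar{\bf t}_j\big(\Pi(z_{j+1})-\Pi(z_j)\big)\big].
$$
This defines a real-linear map from the values $\Pi(z_j)$ to $\bR^N$. A vector $(y_j)$ orthogonal to its range satisfies $y_{j-1}{\bf t}_{j-1}=y_j{\bf t}_j$ for all $j$. Adjacent sides are not parallel, so $y=0$ and the map is onto. By Hermite interpolation, the values of $\Pi$ and any finite number of its derivatives can be prescribed independently at the vertices. \qed

\subsection{Proof of Corollary \ref{csq}}

By Theorem \ref{tmain}, it suffices to find a harmonic polynomial $u_0$ satisfying (\ref{comp}) and (\ref{deg}). Choose the complex coordinate so that $E_0$ has vertices $\pm1\pm i$, and let $H_0=\re[(z^4+4)^2]$. This function has the symmetries of the square, and it vanishes together with its gradient at the vertices. From $(1+iy)^4+4=(1-y^2)(5-y^2+4iy)$ we get
$$
H_0(1+iy)=(1-y^2)^3(25-y^2).
$$
So $H_0$ is positive inside the sides and vanishes along them exactly to third order at the vertices.

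Fix a vertex $z_0$. By Lemma \ref{lharm}, there is a harmonic polynomial $H_1$ which is $O(|z-z_0|^4)$ near $z_0$, equals $1$ at the other vertices and has zero integral over each side. For small $\alpha>0$, the function $H_0+\alpha H_1$ satisfies (\ref{deg}) with $m=3$. Its four side integrals are equal, so a positive multiple of it satisfies (\ref{comp}). By Lemma \ref{lcrit}, the pair $(E_0,u_0)$ is a stationary solution for $t\le0$. \qed

\begin{thebibliography}{CMNP}
\bibitem[L]{L} S.~Luckhaus, Solutions for the two-phase Stefan problem with the Gibbs--Thomson law for the melting temperature, {\it European J. Appl. Math.}, {\bf 1}, (1990), 101--111.
\end{thebibliography}

\end{document}
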